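# The exact domain of the lent particle formula for Poisson and Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouleau's lent particle formula computes the gradient of a Poisson functional that is already known to lie in the Dirichlet space $\mathbb D$. We prove the converse: $F\in L^2$ belongs to $\mathbb D$ as soon as the lent particle computation gives a finite energy. We do this for Poisson measures and for Gibbs measures with singular, infinite-range pair interactions, at any activity. On $\mathbb R^d$ we deduce Markov uniqueness for interacting Brownian particles with only one weak derivative of $e^{-\varphi/2}$, and we answer a question of Röckner and Schied.

## 1. Introduction

### 1.1 Setting

Let $X$ be a standard Borel space with a diffuse $\sigma$-finite measure $\nu$. Let $\frac12\int\gamma[u]\,d\nu$ be a local Dirichlet form with domain $\mathbf d$. Fix a gradient $\nabla:\mathbf d\to L^2(\nu;K)$, where $K$ is a separable Hilbert space and $|\nabla u|^2=\gamma[u]$. Put $\mathbf d_0=\mathbf d\cap L^1\cap L^\infty$.

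We use the following standard facts [BH, Chapters I and V].

- $\nabla$ obeys the chain rule, and $\nabla u=0$ a.e. on each level set of $u$ (*locality*).
- Let $\mathbf d^{(p)}$ consist of the $f\in L^2(\nu^p)$ whose sections in each variable are a.e. in $\mathbf d$, with $\nabla_1f,\dots,\nabla_pf\in L^2(\nu^p)$. This is again a local Dirichlet space. Tensor products of elements of $\mathbf d_0$ are total in it (apply the product semigroup, then truncate).

Write $\omega\pm x$ for $\omega\pm\delta_x$, and $F^+(x,\omega)=F(\omega+x)$. Let $\mu$ be the law of a simple point process whose intensity is at most a multiple of $\nu$. For a field $U=(U_x(\omega))_{x\in\omega}$ put $\|U\|_*^2=\mathbb E\sum_{x\in\omega}|U_x|^2$.

Let $\mathcal C$ be the space of functions $F=\Phi(\omega(f_1),\dots,\omega(f_n))$ with $\Phi\in C_b^\infty$ and $f_k\in\mathbf d_0$. For these put
$$\mathsf D_xF=\sum_k\partial_k\Phi(\omega(f_1),\dots,\omega(f_n))\,\nabla f_k(x).$$
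Let $\mathbb D\subset L^2(\mu)$ be the domain of the closure of $\mathsf D$; closability is proved below. Set $\Gamma[F]=\sum_{x\in\omega}|\mathsf D_xF|^2$ and $\mathcal E[F]=\frac12\|\mathsf DF\|_*^2$. The lent particle formula is
$$\mathsf D_xF(\omega)=\nabla F^+(x,\omega-x).\tag{1}$$
In Bouleau's notation, $\nabla=\flat$, $K=L^2_0(\rho)$, and $F^\sharp=\sum_{x\in\omega}\mathsf D_xF(r_x)$ with independent marks $r_x$ of law $\rho$.

### 1.2 Previous results

Bouleau [B1] proved (1) for Poisson $\mu$ and $F\in\mathbb D$. Bouleau and Denis developed this theory [BD1, BD3] and gave the chaos decomposition of $\mathbb D$ [BD2]. In [B2] the process need not be Poisson, but only its marks are differentiated. For Gibbs measures, closability goes back to [O, AKR2, MR].

The converse is an "$H=W$" problem. It is known in the following cases.

- For Poisson and mixed Poisson measures on manifolds, see [AKR1] and [RS, Prop. 1.4(iii)]. Röckner and Schied show that three Sobolev spaces $\mathcal F_0\subset\mathcal F^{(c)}\subset\mathcal F$ then coincide. They leave open whether this extends to other measures, their main examples being Ruelle's Gibbs measures.
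- Tanemura [T] treated hard balls.
- Kawamoto, Osada and Tanemura [KOT1] derive equality of the "upper" and "lower" Dirichlet forms from uniqueness for an infinite system of SDEs. They apply this to $\mathrm{sine}_2$ and to Ruelle potentials of class $C_0^3$. The paper [KOT2] widens the scope of this method, which rests on strong uniqueness for finite subsystems.
- Choi, Park and Yoo [CPY] proved essential self-adjointness for a class of smooth potentials.

### 1.3 New results

We make three assumptions.

**(H1) Partition of unity.** There are countably many $\chi_j\in\mathbf d$, $j\in J$, with $\chi_j\ge0$, $\sum_j\chi_j^2=1$ and $\sum_j\gamma[\chi_j]\le\kappa$. Each $Q_j=\{\chi_j>0\}$ meets finitely many $Q_k$, and $\nu(Q_j)\le v_0$.

Let $\mathbf d_{\rm loc}$ be the algebra of functions $u$ that are bounded on each $Q_j$ and satisfy $\chi_ju\in\mathbf d$ for all $j$. The function $\theta_j=\sum_{k:Q_k\cap Q_j\neq\emptyset}\chi_k^2\in\mathbf d_0$ equals $1$ on $Q_j$. We set $\nabla u=\nabla(\theta_ju)$ on $Q_j$, which is consistent by locality.

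**(H2) Interaction.** The potential $\varphi:X^2\to(-\infty,\infty]$ is measurable and symmetric, and $b=e^{-\varphi/2}$ satisfies $b(\cdot,y)\in\mathbf d_{\rm loc}$ for all $y$. With $\nabla$ acting on the first variable, put
$$\psi_{ij}=\sup_{Q_i\times Q_j}\varphi^-,\qquad c_{ij}=\operatorname*{ess\,sup}_{x\in Q_i}\Big(\int_{Q_j}|\nabla b(x,y)|^2\nu(dy)\Big)^{1/2}.$$
We require $\psi:=\sup_i\sum_j\psi_{ij}<\infty$ and $c:=\sup_i\sum_jc_{ij}<\infty$.

**(H3) Gibbs measure with a Ruelle bound.** For some $\zeta$ and all $n$, the $n$-th factorial moment measure of $\mu$ is at most $\zeta^n\nu^n$. With $\lambda(x,\omega)=\exp(-\sum_{y\in\omega}\varphi(x,y))$, the Georgii–Nguyen–Zessin equation holds:
$$\mathbb E\sum_{x\in\omega}h(x,\omega-x)=\mathbb E\int h(x,\omega)\lambda(x,\omega)\,\nu(dx),\qquad h\ge0.\tag{2}$$

The Ruelle bound gives $\sum_j\psi_{ij}\omega(Q_j)<\infty$ a.s. for all $i$. We consider only such configurations, so $\lambda$ is well defined. If $\varphi\ge0$, the Ruelle bound follows from (2). The case $\varphi=0$ is the Poisson measure.

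Put $\beta=\sqrt\lambda$. By Lemma 2.1 below, $\beta(\cdot,\omega)\in\mathbf d_{\rm loc}$ a.s. Write $F_M=(-M)\vee F\wedge M$.

**Definition.** A function $F\in L^2(\mu)$ belongs to $\mathbb W$ if there is a measurable map $\nabla F^+:(x,\omega)\mapsto K$ with $\mathbb E\int|\nabla F^+|^2\lambda\,d\nu<\infty$ such that, for all $M\in\mathbb N$ and a.e. $\omega$,
$$\beta F_M^+\in\mathbf d_{\rm loc},\qquad\nabla(\beta F_M^+)=F_M^+\nabla\beta+1_{\{|F^+|<M\}}\,\beta\,\nabla F^+.\tag{3}$$

This determines $\nabla F^+$ a.e. on $\{\lambda>0\}$. If $F^+(\cdot,\omega)\in\mathbf d_{\rm loc}$, then (3) holds with the ordinary gradient. The condition concerns only the dependence on one added particle.

**Theorem A.** *Under (H1)–(H3), $\mathsf D$ is closable, $\mathbb D=\mathbb W$, and (1) holds for every $F\in\mathbb D$.*

For Poisson measures, (H1) can be dropped. Let $\mathbf d_e$ be the extended Dirichlet space: the a.e. finite limits of sequences in $\mathbf d$ whose gradients are Cauchy in $L^2$.

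**Theorem B.** *Let $\mu$ be Poisson with intensity $\nu$, and do not assume (H1). A function $F\in L^2(\mu)$ belongs to $\mathbb D$ if and only if $F^+(\cdot,\omega)-F(\omega)\in\mathbf d_e$ a.s. and $\mathbb E\int\gamma[F^+-F]\,d\nu<\infty$. In that case (1) holds, with $\nabla F^+:=\nabla(F^+-F)$.*

Now take $X=\mathbb R^d$, $\nu=z\,dx$, $\mathbf d=H^1(\mathbb R^d)$ and $\varphi(x,y)=\varphi(x-y)$. Integer translates of a smooth function give (H1). Assumption (H2) holds if $e^{-\varphi/2}\in H^1_{\rm loc}$ and
$$\sum_{j\in\mathbb Z^d}\Big(\sup_{j+[0,1]^d}\varphi^-+\|\nabla e^{-\varphi/2}\|_{L^2(j+[0,1]^d)}\Big)<\infty.\tag{E}$$
If $\varphi$ is superstable and lower regular and $1-e^{-\varphi}\in L^1$, then tempered Gibbs measures exist for every $z>0$, and all of them satisfy (H3) [R, §5], [NZ].

Let $\mathcal C^\infty\subset\mathcal C$ be defined by requiring $f_k\in C_c^\infty$. It is dense in $\mathbb D$, by approximation of the $f_k$ in $H^1\cap L^1$.

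**Theorem C.** *Let $d\ge1$, and assume (E) and (H3).*

(a) *The operator*
$$LF=\tfrac12\sum_{x\in\omega}\Big(\Delta_xF-\sum_{y\in\omega-x}\nabla\varphi(x-y)\cdot\mathsf D_xF\Big),\qquad F\in\mathcal C^\infty,$$
*where $\nabla\varphi:=-2\nabla b/b$, has exactly one self-adjoint extension in $L^2(\mu)$ that generates a sub-Markov semigroup.*

(b) *The upper and lower Dirichlet forms of [KOT1] both equal $(\mathcal E,\mathbb D)$.*

(c) *$\mathcal F_0=\mathcal F^{(c)}=\mathcal F$ for every Ruelle measure considered in [RS, Prop. 2.1].*

The main new assertion is $\mathbb W\subset\mathbb D$. It needs no second derivative or continuity of $\varphi$, no small activity, and no uniqueness or extremality of $\mu$. For finite-range potentials bounded below, (E) just says $e^{-\varphi/2}\in H^1_{\rm loc}$. This follows from the condition $\nabla\varphi\in L^1\cap L^2(e^{-\varphi}dx)$ and the weak differentiability under which $L$ is constructed in [AKR2]. At infinity, (E) is somewhat stronger than that condition. It holds, for example, for the Lennard-Jones potential in $\mathbb R^3$.

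We do not treat jump discontinuities such as hard balls, logarithmic gases, or essential self-adjointness.

Eriksson-Bique and Murugan [EM] proved the energy image density property for all local Dirichlet structures with carré du champ. Combined with Theorem A, it shows that for $F\in\mathbb W^n$ the image of $1_{\{\det\Gamma[F]>0\}}\mu$ under $F$ is absolutely continuous. No approximation of $F$ by cylinder functions has to be supplied.

**Method.** We label the particles at random, a probabilistic form of IMS localization, and condition on the particles whose labels lie in a finite set $A$. Approximation by conditional expectations is a familiar approach to Markov uniqueness; see [E], and [RZ] for the finite-dimensional theorem. The key point is that the resulting error is bounded by the generator of a growth process on finite sets, applied to a bounded function of $A$. This process does not explode, so the error is small for some $A$.

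## 2. The direct half of Theorem A

**Lemma 2.1.** *Let $r_i(y)=\|\nabla b(\cdot,y)\|_{L^2(Q_i)}$ and $R_i(\omega)=\sum_{y\in\omega}r_i(y)$. Then $R_i\in L^2(\mu)$. If all $R_i(\omega)$ are finite, then $\beta(\cdot,\omega)\in\mathbf d_{\rm loc}$ and*
$$\nabla\beta(\cdot,\omega)=\sum_{y\in\omega}\beta(\cdot,\omega-y)\nabla b(\cdot,y).$$
*If $\sum_{y\in\omega}\varphi^-(\cdot,y)\le S$ on $Q_i$, then $\beta\le e^{S/2}$ on $Q_i$, and the $L^2(Q_i)$ norms of the terms of this series sum to at most $e^{S/2}R_i(\omega)$.*

*Proof.* We have $\int_{Q_j}r_i^2\,d\nu\le v_0c_{ij}^2$. Hence $\int r_i\,d\nu\le v_0c$ and $\int r_i^2\,d\nu\le v_0c^2$, and the Ruelle bound gives $R_i\in L^2$.

On $Q_i$, all subproducts of $\prod_yb(\cdot,y)$ are bounded by $e^{S/2}$. The finite partial products $\beta_n$ converge pointwise. Their gradients converge a.e. to the stated series and are dominated by $e^{S/2}\sum_y|\nabla b(\cdot,y)|\in L^2(Q_i)$. So $\chi_i\beta_n$ converges in $\mathbf d$. ∎

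For $F\in\mathcal C$ we have $F^+(\cdot,\omega)\in\mathbf d_{\rm loc}$, and (1) is the chain rule.

Suppose that $F_n\in\mathcal C$, $F_n\to F$ in $L^2$, and $\|\mathsf DF_n-U\|_*\to0$. Put $U^+(x,\omega)=U_x(\omega+x)$. By (2) we can pass to a subsequence such that, for a.e. $\omega$,
$$F_n^+\to F^+\ \text{ a.e. on }\{\beta>0\},\qquad\beta\nabla F_n^+\to\beta U^+\ \text{ in }L^2(\nu).$$

Fix $j$ and $M$. The functions $\chi_j\beta(F_n^+)_M$ are bounded in $\mathbf d$ and converge in $L^2$ to $\chi_j\beta F_M^+$. So the limit is in $\mathbf d$ and the gradients converge weakly.

On $Q_j\cap\{\beta>0,\ |F^+|<M\}$ the gradients converge strongly, which gives (3) there with $\nabla F^+=U^+$. On the rest of $Q_j$ we have $\beta F_M^+=\pm M\beta$, and (3) follows from locality.

Thus $F\in\mathbb W$, and $F$ determines $U$. This proves closability, the inclusion $\mathbb D\subset\mathbb W$, and (1).

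## 3. The converse

**Proposition 3.1.** *Let $F$ be bounded. Suppose that (3) holds for one $M>\sup|F|$, with $\mathbb E\int|\nabla F^+|^2\lambda\,d\nu<\infty$. Then $F\in\mathbb D$.*

This completes Theorem A. Indeed, if $F\in\mathbb W$, the proposition gives $F_M\in\mathbb D$ for all $M$, and (1) bounds their energies uniformly. An $L^2$ limit of a bounded sequence in $\mathbb D$ lies in $\mathbb D$.

Fix $F$ as in the proposition, and put $\partial_xF(\omega)=\nabla F^+(x,\omega-x)$. By (2), $\|\partial F\|_*<\infty$.

### Step 1. Random labels and upper bounds for the counts

Given $\omega$, give each particle $x$ independently the label $j$ with probability $\chi_j(x)^2$. Let $\hat\omega=(\omega_j)_{j\in J}$ be the labelled configuration, and let $n_j$ be the number of particles in $\omega_j$.

Put $\tau=1+\psi$ and $q=e^{-\tau-1}$. Let $N=(N_j)$ be i.i.d., independent of $\hat\omega$, with $\mathbb P(N_j=k)=(1-q)q^k$ for $k\ge0$. Set
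$$m_j=n_j+N_j,\qquad S_j=\sum_k\psi_{jk}m_k.$$
Almost surely every $S_j$ is finite, and $\sum_{y\in\omega}\varphi^-(\cdot,y)\le S_j$ on $Q_j$.

Since $\mathbb P(N_j+1=k)=q^{-1}1_{\{k\ge1\}}\mathbb P(N_j=k)$, equation (2) gives
$$\mathbb E\sum_{x\in\omega_j}h(x,\hat\omega-(x,j),m)=q^{-1}\,\mathbb E\Big[1_{\{n_j<m_j\}}\int h(x,\hat\omega,m)\chi_j(x)^2\lambda(x,\omega)\,\nu(dx)\Big].\tag{4}$$

Fix a finite $A\subset J$ and counts $k=(k_j)_{j\in A}$ with sum $p$. Let $j_1,\dots,j_p$ list each $j\in A$ exactly $k_j$ times. On $\{n_A=k\}$, list the particles with labels in $A$ as $\mathbf x=(x_1,\dots,x_p)$, with $x_l\in\omega_{j_l}$ and equal labels ordered at random. Let $\eta$ be the rest of $\hat\omega$.

Put $\pi_m(d\eta)=\mathbb P(n_A=0,\ \hat\omega\in d\eta\mid m)$. Applying (4) $p$ times gives
$$\mathbb P(n_A=k,\ d\mathbf x,\ d\eta\mid m)=\frac{1_{\{k\le m_A\}}}{q^p\prod_jk_j!}\,\Psi(\mathbf x,\eta)^2\,\nu^p(d\mathbf x)\,\pi_m(d\eta),\tag{5}$$
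where
$$\Psi(\mathbf x,\eta)=\prod_l\chi_{j_l}(x_l)\beta(x_l,\eta)\prod_{l<l'}b(x_l,x_{l'}).$$
By Lemma 2.1 and (H2), for a.e. $m$ there is $C_m<\infty$ such that, for $\pi_m$-a.e. $\eta$,
$$\Psi\le C_m,\qquad\|\Psi(\cdot,\eta)\|_{\mathbf d^{(p)}}\le C_m\Big(1+\sum_{i\in A}R_i(\eta)\Big).\tag{6}$$
The last bound belongs to $L^2(\pi_m)$ for a.e. $m$.

### Step 2. Averaging out the labels

Consider the functions
$$G=a(N)\exp\Big(-\sum_j\omega_j(f_j)\Big),\tag{7}$$
where $a$ is bounded and measurable, $0\le f_j\in\mathbf d_0$, and only finitely many $f_j$ are nonzero. Their gradient with the labels frozen is $U_x=-G\nabla f_j(x)$ for $x\in\omega_j$. Let $\mathfrak S$ be the closed linear span of these pairs $(G,U)$ for the norm $\|G\|_2+\|U\|_*$. Put $TG=\mathbb E[G\mid\omega]$.

**Lemma 3.2.** *If $(G,U)\in\mathfrak S$, then $TG\in\mathbb D$ and*
$$\|\mathsf DTG\|_*\le\|U\|_*+2\sqrt\kappa\,\|G-TG\|_2.$$

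*Proof.* For $G$ as in (7), $TG=\mathbb E[a]\prod_{x\in\omega}h(x)$ with $h=\sum_j\chi_j^2e^{-f_j}$. Since $0\le-\log h\in\mathbf d_0$, we have $TG\in\mathcal C$. Differentiating $h$ gives
$$\mathsf D_xTG=\mathbb E[U_x\mid\omega]+\mathbb E[G\xi_x\mid\omega],\qquad\text{where }\xi_x=\frac{2\nabla\chi_j(x)}{\chi_j(x)}\text{ for }x\in\omega_j.$$
This identity extends to linear combinations.

Given $\omega$, the $\xi_x$ are independent. They are centered because $\sum_j2\chi_j\nabla\chi_j=0$, and $\mathbb E[|\xi_x|^2\mid\omega]\le4\kappa$. So for every finitely supported family $t_x\in K$,
$$\mathbb E\Big[\Big(\sum_x\langle t_x,\xi_x\rangle\Big)^2\Bigm|\omega\Big]\le4\kappa\sum_x|t_x|^2.$$
By duality, $\sum_x|\mathbb E[G\xi_x\mid\omega]|^2\le4\kappa\operatorname{Var}(G\mid\omega)$. This proves the bound on the linear span. It passes to $\mathfrak S$ because $\mathsf D$ is closed. ∎

Let $\mathfrak S_{\rm loc}$ be the set of pairs $(G,U)$ such that $1_E(G,U)\in\mathfrak S$ for events $E\in\sigma(m)$ of probability arbitrarily close to $1$. Put $\|(G,U)\|_m^2=\mathbb E[G^2+\sum_x|U_x|^2\mid m]$.

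**Lemma 3.3.**

(i) *$\mathfrak S$ is stable under multiplication by bounded $\sigma(n,m)$-measurable variables.*

(ii) *$\mathfrak S_{\rm loc}$ is a linear space, and its square-integrable elements lie in $\mathfrak S$. It is stable under multiplication by $\sigma(m)$-measurable variables, under gluing along countable $\sigma(m)$-measurable partitions, and under a.s. convergence in $\|\cdot\|_m$.*

(iii) *Let $f_m\in\mathbf d^{(p)}$ depend measurably on $m$ and be symmetric in variables with equal labels. Put $G=1_{\{n_A=k\}}f_m(\mathbf x)$, $U_{x_l}=1_{\{n_A=k\}}\nabla_lf_m(\mathbf x)$, and $U_x=0$ for the other particles. Then $(G,U)\in\mathfrak S_{\rm loc}$.*

*Proof.* (i) Multiplying (7) by $e^{-tn_j}$, $t\ge0$, replaces $f_j$ by $f_j+t\theta_j$, which has the same gradient on $Q_j$. Multiplication by a bounded function of $N$ also preserves the form (7). Apply the monotone class theorem, noting that $\sigma(n,N)=\sigma(n,m)$.

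(ii) All claims except the last follow from (i) and dominated convergence. For the last, Egorov's theorem gives $E\in\sigma(m)$ of probability close to $1$ on which the convergence is uniform and the conditional norm of the limit is bounded. After multiplication by $1_E$, the terms are eventually square integrable, hence in $\mathfrak S$, and they converge in norm.

(iii) Let $u_j\in\mathbf d_0$ for $j\in A$. For large $t$, take $f_j=-\theta_j\log\frac{t+u_j}{2t}$ in (7). By (i), the pair associated with $\prod_l(t+u_{j_l}(x_l))$ lies in $\mathfrak S$. This pair is a polynomial in $t$, so the same holds at $t=0$.

By polarization, the products $\prod_lu_{j_l}(x_l)$ are total in the subspace of $\mathbf d^{(p)}$ with the stated symmetry. Expand $f_m$ in an orthonormal basis made of finite combinations of them. By (5) and (6), the conditional density of $\mathbf x$ given $m$ is bounded. So the expansion converges in $\|\cdot\|_m$, and (ii) applies. ∎

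### Step 3. Differentiating conditional expectations

For finite $A\subset J$ put
$$\mathcal G_A=\sigma\big(m,(\omega_j)_{j\in A}\big),\qquad g_A=\mathbb E[F\mid\mathcal G_A].$$
For a particle $x$ with label in $A$, and for $j\notin A$, put
$$B_j(x)=2\sum_{y\in\omega_j}\frac{\nabla b(x,y)}{b(x,y)},\qquad C^A_x=\sum_{j\notin A}\mathbb E[(F-g_A)B_j(x)\mid\mathcal G_A].$$
By (2), $b>0$ a.s. on pairs of distinct particles. Convergence of the series is shown in the next proof. Define
$$U^A_x=\mathbb E[\partial_xF\mid\mathcal G_A]+C^A_x.$$
For particles with labels outside $A$, put $U_x^A=C_x^A=0$.

**Lemma 3.4.** $(g_A,U^A)\in\mathfrak S_{\rm loc}$.

*Proof.* Given $m$, there are finitely many $k\le m_A$. So it suffices to work on one event $\{n_A=k\}$.

Let $\mathbf x'$ be $\mathbf x$ with $x_l$ removed. Then
$$\Psi(\mathbf x,\eta)=\Psi'(\mathbf x',\eta)\,\chi_{j_l}(x_l)\,\beta(x_l,\eta+\mathbf x'),$$
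where $\Psi'$ is the function in (5) with $k_{j_l}$ lowered by one. By that instance of (5), the configuration $\eta+\mathbf x'$ avoids any given $\mu$-null set a.e. on $\{\Psi'>0\}$. Hence (3) applies to these sections. Writing $F$ for $F(\eta+\mathbf x)$, we get
$$\nabla_l(\Psi F)=F\nabla_l\Psi+\Psi\,\partial_{x_l}F.$$
On $\{\Psi'=0\}$ the sections vanish. By (5), (6) and $\|\partial F\|_*<\infty$, both $\Psi$ and $\Psi F$ are bounded and lie in $L^2(\pi_m;\mathbf d^{(p)})$ for a.e. $m$.

The Bochner integrals
$$Z=\int\Psi^2\,d\pi_m,\qquad Y=\int\Psi^2F\,d\pi_m$$
are therefore bounded elements of $\mathbf d^{(p)}$. By (5), the conditional density of $\mathbf x$ is proportional to $Z$, and $g_A=Y/Z$. On $\{Z>0\}$ define
$$H_l:=\frac{\nabla_lY-g_A\nabla_lZ}{Z}=\frac1Z\int\Big(\partial_{x_l}F+(F-g_A)\frac{2\nabla_l\Psi}{\Psi}\Big)\Psi^2\,d\pi_m.$$
By Cauchy–Schwarz, both $H_l$ and $\nabla_lZ/Z$ belong to $L^2(Z\nu^p)$.

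By Lemma 2.1, $2\nabla_l\Psi/\Psi$ is the sum of $\sum_{j\notin A}B_j(x_l)$ and a function of $\mathbf x$ alone. The same lemma shows that $\sum_{j\notin A}|B_j(x_l)|\in L^2(\Psi^2\nu^p\otimes\pi_m)$. The function of $\mathbf x$ contributes nothing, because $F-g_A$ has conditional mean zero. Hence $H_l=U^A_{x_l}$.

For $\varepsilon>0$, the function $Y/(Z+\varepsilon)\in\mathbf d^{(p)}$ is covered by Lemma 3.3(iii). On $\{Z>0\}$,
$$\nabla_l\frac{Y}{Z+\varepsilon}=\frac{Z}{Z+\varepsilon}H_l+g_A\,\frac{\varepsilon Z}{(Z+\varepsilon)^2}\,\frac{\nabla_lZ}{Z}.$$
By dominated convergence, as $\varepsilon\to0$ the function and its gradient tend to $g_A$ and $H$ in $L^2(Z\nu^p)$. Lemma 3.3(ii) concludes the proof. ∎

### Step 4. Bounding the error by martingale increments

Define the $\sigma(m)$-measurable quantities
$$V(A)=\mathbb E[g_A^2\mid m],\qquad w_{ij}=c_{ij}m_im_je^{S_j},$$
$$\mathcal LV(A)=\sum_{i\in A,\ j\notin A}w_{ij}\big(V(A\cup\{j\})-V(A)\big).$$
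Almost surely, $V$ is increasing in $A$ and $0\le V\le\sup F^2$.

**Lemma 3.5.** $\ \mathbb E\big[\sum_x|C_x^A|^2\mid m\big]\le4cq^{-1}\,\mathcal LV(A)$.

*Proof.* Let $x\in\omega_i$ with $i\in A$, and let $j\notin A$. For $y\in Q_j$ we have $\lambda(y,\omega)\le b(x,y)^2e^{S_j}$. Apply Cauchy–Schwarz with $n_j\le m_j$. Then apply (4) to the label $j$, which leaves the arguments $m$ and $(\omega_i)_{i\in A}$ unchanged. This gives
$$\mathbb E[|B_j(x)|^2\mid\mathcal G_A]\le4m_j\,\mathbb E\Big[\sum_{y\in\omega_j}\frac{|\nabla b(x,y)|^2}{b(x,y)^2}\Bigm|\mathcal G_A\Big]\le4q^{-1}m_je^{S_j}c_{ij}^2.$$

Since $B_j(x)$ is $\mathcal G_{A\cup\{j\}}$-measurable, we may replace $F$ by $g_{A\cup\{j\}}$ in the $j$-th term of $C_x^A$. Apply Cauchy–Schwarz to each term, and then to the sum with weights $c_{ij}$:
$$|C^A_x|^2\le4cq^{-1}\sum_{j\notin A}c_{ij}m_je^{S_j}\,\mathbb E[(g_{A\cup\{j\}}-g_A)^2\mid\mathcal G_A].$$
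Sum over the at most $m_i$ particles of $\omega_i$ and over $i\in A$. Finally, use $\mathbb E[(g_{A\cup\{j\}}-g_A)^2\mid m]=V(A\cup\{j\})-V(A)$. ∎

### Step 5. Choosing $A$

**Lemma 3.6.** *For a.e. $m$, every finite $A_0\subset J$ is contained in a finite $A$ with $\mathcal LV(A)\le1$.*

*Proof.* We first bound the weights of paths. For distinct $i_0,\dots,i_s$ with $s\geq1$, put
$$t_k=\sum_{r=0}^s\big(1_{\{i_r=k\}}+\psi_{i_rk}\big).$$
Then $\sum_kt_k\le(s+1)\tau$. Also $t_k\le\tau$, because the $i_r$ are distinct and $\psi_{ij}$ is symmetric. Since $a\le a^2\le e^a$ for integers $a\ge0$,
$$\prod_{r=1}^sw_{i_{r-1}i_r}\le\exp\Big(\sum_kt_km_k\Big)\prod_{r=1}^sc_{i_{r-1}i_r}.$$

The Ruelle bound implies $\mathbb E\prod_{x\in\omega}(1+h(x))\le\exp(\zeta\int h\,d\nu)$ for $h\ge0$. Taking $h=\sum_k\chi_k^2(e^{t_k}-1)$ gives
$$\mathbb E\,e^{\sum_kt_kn_k}\le\exp\Big(\zeta v_0e^\tau\sum_kt_k\Big).$$
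By Jensen's inequality, $\mathbb Ee^{t_kN_k}\le(\mathbb Ee^{\tau N_k})^{t_k/\tau}$, and $\mathbb Ee^{\tau N_k}<\infty$ by the choice of $q$. So $\mathbb Ee^{\sum_kt_km_k}\le C^{s+1}$, with $C$ independent of the path.

Let $W_s(i)$ be the sum of $\prod_rw_{i_{r-1}i_r}$ over self-avoiding paths of length $s$ starting at $i$. We have shown that $\mathbb EW_s(i)\le C^{s+1}c^s$. Therefore, almost surely,
$$\sum_{s\ge1}\frac{t^s}{s!}W_s(i)<\infty\qquad\text{for all }i\in J,\ t>0.\tag{8}$$

Fix such an $m$, and suppose that $\mathcal LV(A)>1$ for every finite $A\supset A_0$. Consider the Markov chain on finite sets that starts at $A_0$ and adds $j\notin A$ at rate $\sum_{i\in A}w_{ij}$. Its total rate $\varrho(A)$ is finite by (8), and positive because $\mathcal LV(A)>0$.

The jump from $A$ increases $V$ on average by $\mathcal LV(A)/\varrho(A)$. This exceeds the mean holding time $1/\varrho(A)$. Summing over all jumps shows that the total time they take has expectation at most $\sup V<\infty$. So infinitely many sites are added in finite time.

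On the other hand, realize the chain as first-passage percolation. Take independent exponential times $T_{ij}$ of rates $w_{ij}$. Once $i$ is present, $j$ is added $T_{ij}$ later, unless it is already present. A site added by time $t$ is the end of a self-avoiding path from $A_0$ with total time at most $t$. For a given path of length $s$, this has probability at most $\frac{t^s}{s!}\prod_rw_{i_{r-1}i_r}$. By (8), only finitely many sites are added by any finite time. This is a contradiction. ∎

### Step 6. Proof of Proposition 3.1

Fix a finite $A_0$ and enumerate the finite sets containing it. Let $A(m)$ be the first one with $\mathcal LV(A)\le1$. Put $(G,U)=(g_{A(m)},U^{A(m)})$.

By Lemma 3.4 and gluing, $(G,U)\in\mathfrak S_{\rm loc}$. Jensen's inequality and Lemma 3.5, applied conditionally on $m$, give
$$\|U\|_*\le\|\partial F\|_*+2\sqrt{c/q},\qquad\|G-F\|_2\le\|g_{A_0}-F\|_2.$$
So $(G,U)\in\mathfrak S$. By Lemma 3.2, $TG\in\mathbb D$ and
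$$\|\mathsf DTG\|_*\le\|\partial F\|_*+2\sqrt{c/q}+2\sqrt\kappa\,\|F\|_2.$$
This bound does not depend on $A_0$.

As $A_0\uparrow J$, martingale convergence gives $\|TG-F\|_2\le\|g_{A_0}-F\|_2\to0$. Thus $F$ is the $L^2$ limit of a bounded sequence in $\mathbb D$. This proves Proposition 3.1 and Theorem A. ∎

## 4. Proof of Theorem B

We use three standard properties of $\mathbf d_e$ [CF, §1.1], [S].

- The gradient extends to $\mathbf d_e$.
- $\mathbf d_e\cap L^2=\mathbf d$.
- (Fatou property.) If $u_n\in\mathbf d_e$ converge a.e. to a finite $u$ and $\sup_n\|\nabla u_n\|_2<\infty$, then $u\in\mathbf d_e$ and $\|\nabla u\|_2\le\liminf\|\nabla u_n\|_2$.

*Necessity.* For $F\in\mathcal C$ we have $F^+-F\in\mathbf d$. By (2) with $\lambda=1$,
$$\|\mathsf DF\|_*^2=\mathbb E\|\nabla(F^+-F)\|_2^2.\tag{9}$$
Let $F_n\in\mathcal C$ converge to $F$ in $L^2$, with $\mathsf DF_n$ Cauchy. Along a subsequence and for a.e. $\omega$, the functions $F_n^+-F_n$ converge $\nu$-a.e. to $F^+-F$ and have Cauchy gradients. This gives closability, necessity, and the validity of (1) and (9) on $\mathbb D$.

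*Sufficiency.* For $0<s<1$, form $\omega^s$ by keeping each particle with probability $s$ and adding an independent Poisson process of intensity $(1-s)\nu$. Then $\omega^s$ has law $\mu$. Put $G=\mathbb E[F(\omega^s)\mid\omega]$.

By Mehler's formula [L], the $n$-th chaos component $I_n(g_n)$ of $G$ is $s^n$ times that of $F$. Hence $G\to F$ in $L^2$ as $s\to1$. Since $\sum_nn\|I_n(g_n)\|_2^2<\infty$, we also have [L]
$$G^+-G=\sum_{n\ge1}nI_{n-1}(g_n(x,\cdot))\in L^2(\nu\otimes\mu).$$

Directly from the definition of $G$,
$$(G^+-G)(x,\omega)=s\,\mathbb E[(F^+-F)(x,\omega^s)\mid\omega].$$
This expectation converges absolutely a.e., because $\mathbb E\int_B|F^+|\,d\nu=\mathbb E[|F|\,\omega(B)]<\infty$ when $\nu(B)<\infty$.

For a.e. fixed $\omega$, average independent copies of $(F^+-F)(\cdot,\omega^s)$. The strong law of large numbers, applied to these functions and to the norms of their gradients, allows us to use the Fatou property. It gives $G^+-G\in\mathbf d_e\cap L^2=\mathbf d$ a.s., and
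$$\mathbb E\|\nabla(G^+-G)\|_2^2\le\mathbb E\|\nabla(F^+-F)\|_2^2.\tag{10}$$

Thus $G^+-G\in L^2(\mu)\otimes\mathbf d$. The chaos projections act on the first factor. Since $g_n$ is symmetric, it follows that $g_n\in\mathbf d^{(n)}$ and
$$\mathbb E\|\nabla(G^+-G)\|_2^2=\sum_nn\,n!\,\|\nabla_1g_n\|_2^2.\tag{11}$$

Each $g_n$ is a limit in $\mathbf d^{(n)}$ of linear combinations of functions $u^{\otimes n}$ with $u\in\mathbf d_0$. The integral $I_n(u^{\otimes n})$ is a polynomial in $\omega(u),\dots,\omega(u^n)$. These variables have all moments, so cutting off the polynomial and using (2) shows that $I_n(u^{\otimes n})\in\mathbb D$.

Identities (9) and (11), applied to differences of approximants, now give $I_n(g_n)\in\mathbb D$ and then $G\in\mathbb D$. By (10), the energy of $G$ is bounded uniformly in $s$. Hence $F\in\mathbb D$. ∎

**Remark.** A purely local criterion needs a completeness assumption such as (H1). Take $X=(0,1)$, $\mathbf d=H^1_0$ and $F=\omega(X)$. Then $F^+$ is constant in $x$. But $F^+-F=1\notin\mathbf d_e=H^1_0$, so $F\notin\mathbb D$.

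## 5. Proof of Theorem C

By (E), $b$ is bounded, $\varphi^-\in L^1\cap L^\infty$ and $\nabla b\in L^1\cap L^2$. By (2) and the Ruelle bound, the correlation functions satisfy
$$\rho_n(x_1,\dots,x_n)=\prod_{l<l'}b(x_l-x_{l'})^2\ \mathbb E\prod_l\lambda(x_l,\omega)\le C_n\prod_{l<l'}b(x_l-x_{l'})^2.\tag{12}$$

For $f\in\mathcal C^\infty$ and $v\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, define
$$\delta(fv)=\sum_{x\in\omega}\Big(\mathsf D_xf\cdot v(x)+f\operatorname{div}v(x)+2f\,v(x)\cdot\sum_{y\in\omega-x}\frac{\nabla b}{b}(x-y)\Big).$$
Expanding the square and using (12) for $n\le4$ shows that $\delta(fv)\in L^2(\mu)$. By (2) and Lemma 2.1, for every bounded measurable $u$,
$$\mathbb E[u\,\delta(fv)]=\mathbb E\int u^+\operatorname{div}(\lambda f^+v)\,d\nu.\tag{13}$$
For $u\in\mathcal C^\infty$ this equals $-\langle\mathsf Du,fv\rangle_*$. Extend $\delta$ linearly. Then $L=\frac12\delta\mathsf D$, and the generator of $(\mathcal E,\mathbb D)$ extends $L$.

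**Lemma 5.1.** *Let $u$ be bounded and measurable, and let $\|U\|_*<\infty$. Suppose that*
$$\mathbb E[u\,\delta(f\nabla h)]=-\langle U,f\nabla h\rangle_*\qquad\text{for all }f\in\mathcal C^\infty,\ h\in C_c^\infty.$$
*Then $u\in\mathbb D$ and $\mathsf Du=U$.*

*Proof.* With $U^+(x,\omega)=U_x(\omega+x)$, define the random distribution
$$\Lambda_\omega(v)=\int\big(u^+\operatorname{div}(\lambda v)+\lambda U^+\cdot v\big)\,d\nu.$$
For $v$ supported in a fixed ball, $|\Lambda_\omega(v)|$ is at most $\|v\|_{C^1}$ times an integrable random variable. By (13), the hypothesis reads $\mathbb E\Lambda_\omega(f^+\nabla h)=0$. We show that $\Lambda_\omega=0$ a.s.

*Case $d\ge2$.* Let $O\Subset O'$ be balls, let $g\in C_c^\infty(O)$, and fix a coordinate $l$. Choose:

- $h\in C_c^\infty(O)$ with $\nabla h=e_l$ on the support of $g$;
- $0\le k\in C_c^\infty(O')$ with $k=1$ on $O$;
- $\vartheta,\Phi\in C_b^\infty(\mathbb R)$ with $\vartheta(1)=1$, $\vartheta=0$ on $[2,\infty)$, and $\Phi(t)=t$ on the range of $g$.

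Take $f=a\,\vartheta(\omega(k))\,\Phi(\omega(g))$, where $a\in\mathcal C^\infty$ depends only on the particles outside $\bar O$. If $\vartheta(1+\omega(k))\ne0$, then $\omega(O)=0$. Therefore $f^+\nabla h=a\,\vartheta(1+\omega(k))\,ge_l$, and
$$\mathbb E\big[a\,\vartheta(1+\omega(k))\,\Lambda_\omega(ge_l)\big]=0.$$
By the monotone class theorem, $a$ can be any bounded function of the particles outside $\bar O$. Hence $\Lambda_\omega(ge_l)=0$ a.s. on $\{\omega(O')=0\}$.

Using countably many $O,O',g$, we conclude that $\Lambda_\omega$ is a.s. supported on the locally finite set $\omega$. A cutoff at scale $\varepsilon$ around a point has gradient of $L^1$ norm $O(\varepsilon^{d-1})$. Since $\lambda u^+$ is locally bounded and $u^+\nabla\lambda+\lambda U^+$ is locally integrable, $\Lambda_\omega=0$.

*Case $d=1$.* For $v\in C_c^\infty$ put $v_R(x)=R^{-1}v(x/R)$. Then $v-v_R$ is the derivative of a test function. As $R\to\infty$, we have $\|v_R\|_2+\|v_R'\|_1\to0$.

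Since $b'/b$ is odd, the interaction term of $\delta(fv_R)$ equals
$$f\sum_{x\ne y}\frac{b'}b(x-y)\big(v_R(x)-v_R(y)\big).$$
By (12), its $L^1(\mu)$ norm is at most $C\int|b'(t)|\,\|v-v(\cdot-t/R)\|_1\,dt$, which tends to $0$.

So $\delta(fv_R)\to0$ in $L^1$ and $\|fv_R\|_*\to0$. Hence $\mathbb E\Lambda_\omega(f^+v)=0$ for every $v$. Take $f=e^{i\omega(k)}$ with $k\in C_c^\infty$, and replace $v$ by $e^{-ik}v$. This gives $\mathbb E[e^{i\omega(k)}\Lambda_\omega(v)]=0$ for all $k$ and $v$, so $\Lambda_\omega=0$ a.s.

*Conclusion.* In both cases, $\beta^2u^+\in H^1_{\rm loc}$ with gradient $2\beta u^+\nabla\beta+\beta^2U^+$. Therefore
$$\nabla\frac{\beta^2u^+}{\beta+\varepsilon}=\Big(\frac{2\beta}{\beta+\varepsilon}-\frac{\beta^2}{(\beta+\varepsilon)^2}\Big)u^+\nabla\beta+\frac{\beta^2}{\beta+\varepsilon}U^+.$$
As $\varepsilon\to0$, this converges to $u^+\nabla\beta+\beta U^+$ in $L^2_{\rm loc}$. So Proposition 3.1 applies, and (1) gives $\mathsf Du=U$. ∎

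**Proof of (a).** We use a version of the standard maximality argument; compare [E, Chapter 3].

Let $P_t$ be a symmetric sub-Markov semigroup whose generator extends $L$. Its Dirichlet form $\hat{\mathcal E}$ extends $(\mathcal E,\mathbb D)$. Since $L1=0$, we have $P_t1=1$. Let $\sigma_t$ be the symmetric probability measure on pairs of configurations with $\int a(\omega)a'(\omega')\,d\sigma_t=\mathbb E[aP_ta']$.

For finitely many $f_k,g_k\in\mathcal C^\infty$, put $\Xi=\sum_kf_k\mathsf Dg_k$ and
$$\Theta(\omega,\omega')=\tfrac12\sum_k\big(f_k(\omega)+f_k(\omega')\big)\big(g_k(\omega')-g_k(\omega)\big).$$
Both $\Theta$ and $\Theta^2$ vanish on the diagonal and are finite sums $\sum_ra_r(\omega)a_r'(\omega')$ with $a_r,a'_r\in\mathcal C^\infty$. For such a sum and bounded $u$,
$$\frac1t\int u(\omega)\sum_ra_r(\omega)a'_r(\omega')\,d\sigma_t=\sum_r\mathbb E\Big[ua_r\frac{P_ta_r'-a_r'}{t}\Big]\xrightarrow[t\to0]{}\sum_r\mathbb E[ua_rLa_r'].$$
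Using $L(fg)=fLg+gLf+\Gamma[f,g]$ and the antisymmetry of $\Theta$, we obtain
$$\frac1t\int\big(u(\omega')-u(\omega)\big)\Theta\,d\sigma_t\to-\mathbb E[u\,\delta\Xi],\qquad\frac1t\int\Theta^2\,d\sigma_t\to\|\Xi\|_*^2.$$

Now let $u$ be a bounded element of the domain of $\hat{\mathcal E}$. Then $t^{-1}\int(u(\omega')-u(\omega))^2\,d\sigma_t\le2\hat{\mathcal E}[u]$. By Cauchy–Schwarz,
$$|\mathbb E[u\,\delta\Xi]|\le(2\hat{\mathcal E}[u])^{1/2}\|\Xi\|_*.$$
The Riesz theorem gives $U$ with $\mathbb E[u\,\delta\Xi]=-\langle U,\Xi\rangle_*$ for all such $\Xi$. Take $\Xi=f\,\mathsf D\big(n\sin(\omega(h)/n)\big)$ and let $n\to\infty$. This yields the hypothesis of Lemma 5.1, so $u\in\mathbb D$.

Bounded elements are dense in any Dirichlet space. Hence $\hat{\mathcal E}=\mathcal E$. ∎

**Proof of (b).** The upper domain $\mathcal D^{\rm upr}$ is the closure of the local smooth $L^2$ functions of finite energy. Let $\mathcal E_r$ be the energy carried by the particles in the ball of radius $r$. The lower domain $\mathcal D^{\rm lwr}$ consists of the $F$ that lie in the $\mathcal E_r$-closure of these functions for every $r$ and have $\sup_r\mathcal E_r[F]<\infty$.

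The argument of Section 2 works on one $Q_j$ at a time and applies to local smooth functions. It shows that each $\mathcal E_r$ is closable. It also shows that each $F\in\mathcal D^{\rm lwr}$ satisfies (3) on every $Q_j$, with
$$\tfrac12\,\mathbb E\int|\nabla F^+|^2\lambda\,d\nu=\sup_r\mathcal E_r[F].$$
Thus $\mathbb D\subset\mathcal D^{\rm upr}\subset\mathcal D^{\rm lwr}\subset\mathbb W=\mathbb D$, and the energies agree. ∎

**Proof of (c).** The potentials of [RS, Prop. 2.1] are bounded below and compactly supported. They have $e^{-\varphi}$ weakly differentiable and $\int|\nabla\varphi|^2e^{-\varphi}dx<\infty$. So (E) holds, and their tempered Gibbs measures satisfy (H3).

In [RS], $\mathcal F_0=\mathbb D$, and $\mathcal F$ is the closure of a space $\mathbb F$ of bounded functions. Each $u\in\mathbb F$ has a field $U$, with $\|U\|_*<\infty$ giving its energy, such that
$$t^{-1}(u\circ\Phi_t-u)\to\sum_{x\in\omega}U_x\cdot v(x)\quad\text{in }L^2(\mu)$$
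for the flow $\Phi_t$ of every $v\in C_c^\infty(\mathbb R^d;\mathbb R^d)$.

For $f\in\mathcal C^\infty$, the identity
$$\mathbb E[(u\circ\Phi_t-u)f]=-\int_0^t\mathbb E[(u\circ\Phi_s)\,\delta(fv)]\,ds$$
holds for $u\in\mathcal C^\infty$ by (13). By the monotone class theorem it holds for all bounded measurable $u$. For $u\in\mathbb F$, divide by $t$ and let $t\to0$. Lemma 5.1 then gives $u\in\mathbb D$ and $\mathsf Du=U$. Hence $\mathcal F\subset\mathcal F_0$, and the three spaces coincide. ∎
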